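\documentclass[leqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{geometry}

\def\R{{\mathbb R}}
\def\al{\alpha}
\def\ve{\varepsilon}
\def\A{{\mathcal A}}
\def\cL{{\mathcal L}}
\def\W{{\mathcal W}}
\def\hU{{\widehat U}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Id}{Id}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{mtheorem}{Main Theorem}

\title{Global uniqueness of minimal collision arcs in the $N$-body problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study total collisions of $N$ bodies in $\R^d$, with arbitrary positive masses and a potential of degree $-\alpha$, $\alpha\in(0,2)$. Near a non-degenerate minimal central configuration, action minimizing collision arcs are known to be unique and to fill the local stable manifold. We settle the global question. The minimal collision arc from every configuration is unique, up to the isometries fixing that configuration, if and only if $d\ge N-1$. This range contains the three-body problem and the spatial four-body problem. In it, the stable manifold of the regular simplex, followed back to the first flat configuration, is an analytic graph over \emph{all} non-flat configurations and consists exactly of the minimal arcs. The proof rests on the convexity of the action with respect to the Gram matrix. It also shows that a solution with zero angular momentum is a global minimizer between consecutive flat instants, and that the map from brake to syzygy is one-to-one.
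\end{abstract}

\maketitle

\section{Introduction and main result}

Action minimizers which end in a collision or escape to infinity have become a basic tool in celestial mechanics (see e.g. \cite{BCT,MV09,MV20,MMS}). Complicated orbits can be glued from such arcs, as in \cite{BCT2}, and gluing works best when each arc is unique and depends smoothly on its ends. To our knowledge, this has so far been available only locally or almost everywhere. Here we determine when it holds everywhere for total collisions.

Fix $N\ge3$ positive masses, $d\ge2$ and $\al\in(0,2)$. Configurations $q=(q_1,\dots,q_N)$, $q_i\in\R^d$, have their centre of mass at the origin and carry the mass norm $|q|^2=\sum m_i|q_i|^2$. We consider the equation and the energy relation
\begin{equation}\label{eq:newton}
\ddot q=\nabla U(q),\qquad \tfrac12|\dot q|^2-U(q)=h,\qquad U(q)=\sum_{i<j}\frac{m_im_j}{|q_i-q_j|^{\al}} .
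\end{equation}
Solutions are always classical, hence collision-free. A \emph{collision solution} is a solution on $[0,T)$ with $q(t)\to0$ as $t\to T$. The action and the Jacobi length of a path are
\[
\A(y)=\int\Big(\tfrac12|\dot y|^2+U(y)\Big)dt,\qquad \cL_h(y)=\int|\dot y|\sqrt{2(h+U(y))}\,dt .
\]
A \emph{minimal collision arc} of duration $T$ from $x$ is a minimizer of $\A$ among the $H^1$ paths with $y(0)=x$ and $y(T)=0$.

Barutello, Canneori and Terracini \cite{BCT} proved that minimal collision arcs of fixed energy are unique, and coincide with the orbits in the local stable manifold, when they start close to the collision and close to the direction of a non-degenerate minimal central configuration. They work with anisotropic potentials and indicate the extension to $N$ bodies. At infinity there are similar results in cones, together with uniqueness almost everywhere \cite{MMS,YZ}. On the global side, Montgomery and Yu \cite{MY} recently showed that every non-collinear triangle and every non-planar tetrahedron is the starting point of \emph{at least one} collision solution which keeps its orientation and tends to a regular triangle or tetrahedron.

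We call a configuration \emph{flat} if it lies in an affine subspace of dimension $N-2$. Flat means collinear (a syzygy) for $N=3$ and coplanar for $N=4$. Every configuration with a collision is flat. We shall compare the sets of initial data
\[
\begin{aligned}
\mathcal S_T&=\{(q(0),\dot q(0)):\ q \text{ is a collision solution on } [0,T),\ \text{non-flat at all these times}\},\\
\mathfrak M_T&=\{(\gamma(0),\dot\gamma(0)):\ \gamma\text{ is a minimal collision arc of duration }T,\ \gamma(0)\text{ non-flat}\}.
\end{aligned}
\]
For the problem with fixed energy, let $U_{min}=\min_{|q|=1}U(q)$ and set
\[
r_h=+\infty\quad\text{if }h\ge0,\qquad r_h=\left[\frac{(2-\al)U_{min}}{(2+\al)|h|}\right]^{1/\al}\quad\text{if }h<0 .
\]

\begin{mtheorem}
Let $T>0$.
\begin{itemize}
\item[$(i)$] The minimal collision arc of duration $T$ from $x$ is unique up to the orthogonal maps fixing $x$, for every configuration $x$, if and only if $d\ge N-1$.
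\end{itemize}
Assume now $d\ge N-1$.
\begin{itemize}
\item[$(ii)$] $\mathcal S_T=\mathfrak M_T$. This set is the graph of a map $x\mapsto v(x,T)$, which is defined on all non-flat configurations and is real analytic in $(x,T)$.
\item[$(iii)$] If a collision solution is not contained in a subspace of dimension $N-2$, then $q/|q|$ converges to a regular simplex. Its final arc on $[t_0,T]$ is minimal if and only if it has no flat instant in $(t_0,T)$.
\item[$(iv)$] Let $h\in\R$ and $0<|x|<r_h$. Among the paths from $x$ to $0$ in the ball $\{|q|<r_h\}$, the length $\cL_h$ has a minimizer, unique up to reparametrization and to the orthogonal maps fixing $x$. If $x$ is non-flat, this minimizer is the only solution of energy $h$ from $x$ which stays non-flat and in the ball until it reaches total collision. Its initial velocity is analytic in $x$.
\end{itemize}
\end{mtheorem}

\begin{remark}
For $d\ge N-1$ the minimal central configuration is the regular simplex. Thus $(iv)$ is the statement of \cite{BCT} for $N$ bodies, with no restriction on the direction and with an explicit radius, infinite if $h\ge0$. When $h<0$ some confinement is needed to single out one solution, since a regular simplex can also expand before it collapses. Part $(ii)$ turns the existence theorems of \cite{MY} into existence and uniqueness for every $N$. The first assertion of $(iii)$ is classical for $N=3$ and is proved in \cite{MY} for $N=4$, in the Newtonian case.
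\end{remark}

The method is not tied to collisions. Two configurations are \emph{congruent} if they differ by an element of $O(d)$.

\begin{theorem}\label{thm:bolza}
Let $d\ge N-1$.
\begin{itemize}
\item[$(a)$] Any two congruence classes are joined in any time $T>0$ by a minimizer of $\A$, unique up to $O(d)$.
\item[$(b)$] A solution with zero angular momentum which is non-flat on $(0,T)$ extends continuously to $[0,T]$, and is this minimizer for the classes of its ends.
\item[$(c)$] If $h\ge0$, any two distinct classes are joined by a minimizer of $\cL_h$, unique up to $O(d)$ and reparametrization.
\end{itemize}
\end{theorem}

Hence a three-body motion with zero angular momentum, whatever its masses and energy, is a global minimizer from one syzygy to the next.

Moeckel, Montgomery and Venturelli \cite{MMV} studied the map which sends a triangle released from rest to its first syzygy, at fixed energy. As far as we know, its injectivity has remained open.

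\begin{theorem}\label{thm:brake}
Let $d\ge N-1$ and $h<0$. For $x$ non-flat with $U(x)=-h$, let $q_x$ be the solution released from rest at $x$. It becomes flat at a finite first time $T(x)$. If $q_{x_1}(t_1)$ and $q_{x_2}(t_2)$ are congruent, with $0\le t_k\le T(x_k)$, then $t_1=t_2$ and $x_1,x_2$ are congruent. In particular the map from brake to syzygy is one-to-one. The arcs $q_x|_{(0,T(x))}$ form an analytic foliation of the set of non-flat classes with $U>-h$.
\end{theorem}

All these results come from one observation: when $d\geq N-1$, the action is convex as a function of the path of Gram matrices. The reduction to Gram matrices is that of Albouy and Chenciner \cite{AC}, and the convexity of $U$ in the squared distances is familiar in the study of central configurations. The flat instants of motions with zero angular momentum in dimension $N-1$ were studied by Montgomery \cite{Mo19}. Our treatment of the kinetic term is a matrix form of Picone's identity. It is related to the convexity of $\rho\mapsto\int|\nabla\sqrt\rho|^2$ \cite{BBL} and to the uniqueness of minimizing harmonic maps into a hemisphere \cite{SS}. Lemma \ref{lem:mono} is analogous to the monotonicity argument of Lasry and Lions \cite{LL}.

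Section \ref{sec:flow} describes the reduced flow and Section \ref{sec:stable} its stable manifold at total collision. Section \ref{sec:var} contains the variational arguments. The Main Theorem is proved in Section \ref{sec:main}, and the other two theorems are completed in Section \ref{sec:other}.

\section{The reduced flow}\label{sec:flow}

Throughout the paper
\[
n=N-1,\qquad p=\frac2{2+\al}\in\Big(\frac12,1\Big),\qquad \mu=p(1-p).
\]
We assume $d\ge n$, except where the contrary is stated in Section \ref{sec:main}.

\subsection{Gram matrices}

Choose a basis of $\{\xi\in\R^N:\sum m_i\xi_i=0\}$ which is orthonormal for the mass product. A configuration becomes an $n\times d$ matrix $q$, with one column for each Cartesian coordinate. Then $|q|^2=\tr(qq^\top)$, and $O(d)$ acts on the right. The \emph{Gram matrix} $B=qq^\top$ determines the congruence class. Every positive semidefinite $n\times n$ matrix occurs as a Gram matrix, and $q$ is non-flat exactly when $B>0$. We write $\Sym$ for the symmetric $n\times n$ matrices and $\Sym^+$ for the positive definite ones.

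Let $w_{ij}\in\R^n$ represent the linear form $\xi_i-\xi_j$. With $r_{ij}=|q_i-q_j|$ and $M=\sum m_i$, we have
\[
r_{ij}^2=\langle Bw_{ij},w_{ij}\rangle,\qquad \sum_{i<j}m_im_j\,w_{ij}w_{ij}^\top=M\Id .
\]
The vectors $w_{iN}$ form a basis and $w_{ij}=w_{iN}-w_{jN}$. By polarization, the linear map $B\mapsto(\langle Bw_{ij},w_{ij}\rangle)_{i<j}$ is injective on $\Sym$. Therefore $U(q)=\hU(B)$, where
\[
\hU(B)=\sum_{i<j}m_im_j\langle Bw_{ij},w_{ij}\rangle^{-\al/2}
\]
is convex, with positive definite Hessian wherever it is finite. Put
\[
A(B)=-2\nabla\hU(B)=\al\sum_{i<j}m_im_j\,r_{ij}^{-\al-2}\,w_{ij}w_{ij}^\top\in\Sym^+ .
\]
Newton's equation reads $\ddot q=-A(B)q$, and strict convexity gives
\begin{equation}\label{eq:monoA}
\tr\big[(A(B_1)-A(B_2))(B_1-B_2)\big]<0,\qquad \tr\big[b\,dA(B)b\big]<0
\end{equation}
for $B_1\ne B_2$ and $0\neq b\in\Sym$. At a regular simplex $A$ is a multiple of the identity. We denote by $C_*$ the Gram matrix of the regular simplex whose size is fixed by $A(C_*)=\mu\Id$.

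\subsection{Solutions with zero angular momentum}

The angular momentum of a solution is the constant matrix $q^\top\dot q-\dot q^\top q$. For $e\in\R^d$, the vector $qe$ solves the linear equation $\ddot\eta=-A(B(t))\eta$. So the space of those $e$ with $qe=\dot qe=0$ does not depend on time, and the motion takes place in its orthogonal complement. We call the dimension of this complement the \emph{dimension of the solution}. It is the rank of the $2n\times d$ matrix $\binom{q}{\dot q}$.

\begin{lemma}\label{lem:riccati}
A solution with zero angular momentum has dimension at most $n$. On an interval where it is non-flat, we have $\dot q=Sq$ with $S(t)\in\Sym$, and
\begin{equation}\label{eq:BS}
\dot B=SB+BS,\qquad \dot S=-S^2-A(B).
\end{equation}
Conversely, every solution of \eqref{eq:BS} in $\Sym^+\times\Sym$ arises in this way, and $q$ may be prescribed at one instant subject to $qq^\top=B$.
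\end{lemma}

\begin{proof}
The angular momentum vanishes exactly when the columns of $\binom q{\dot q}$ span an isotropic subspace of the symplectic space $\R^{2n}$. Such a subspace has dimension at most $n$. If $q$ is non-flat, we restrict to the space of the motion, where $q$ is an invertible square matrix, and set $S=\dot qq^{-1}$. Since $q^\top\dot q=q^\top Sq$ is symmetric, so is $S$. Differentiation gives \eqref{eq:BS}.

For the converse, solve $\dot q=Sq$. Then $qq^\top$ and $B$ solve the same linear equation, so they agree, and $\ddot q=(\dot S+S^2)q=-A(B)q$.
\end{proof}

\begin{lemma}\label{lem:mono}
Let $(b,s)$ be a non-zero solution of the linearization of \eqref{eq:BS} along an orbit in $\Sym^+\times\Sym$. Then $\tr(bs)$ is strictly increasing.
\end{lemma}

\begin{proof}
We have $\dot b=sB+Bs+Sb+bS$ and $\dot s=-Ss-sS-dA(B)b$. In the derivative of $\tr(bs)$ the terms containing $S$ cancel, and by \eqref{eq:monoA}
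\[
\frac d{dt}\tr(bs)=2\tr(sBs)-\tr\big[b\,dA(B)b\big]>0 .\qedhere
\]
\end{proof}

We shall often use the Lagrange--Jacobi identity
\begin{equation}\label{eq:LJ}
\frac{d^2}{dt^2}\,\frac{|q|^2}2=(2-\al)U(q)+2h .
\end{equation}

\begin{lemma}\label{lem:extend}
A solution with zero angular momentum which is non-flat on $(0,T)$, $T<\infty$, has finite action. In particular it extends to an $H^1$ path on $[0,T]$.
\end{lemma}

\begin{proof}
For a unit vector $e\in\R^n$, the function $u=\langle Se,e\rangle$ satisfies
\begin{equation}\label{eq:scalar}
\dot u=-|Se|^2-\langle Ae,e\rangle<-u^2 .
\end{equation}
If $u(t)>1/t$ for some $t$, then $u$ blows up backwards at a positive time. Hence $S(t)\le t^{-1}\Id$, and
\[
\frac d{dt}\frac{|q|^2}2=\tr(SB)\le \frac{|q|^2}t .
\]
So $|q|^2$ and its derivative are bounded above on $[T/2,T)$. By \eqref{eq:LJ}, $U$ is integrable there, and so is $|\dot q|^2=2(U+h)$. Reversing time deals with the other end.
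\end{proof}

\section{The stable manifold}\label{sec:stable}

\subsection{The limiting configuration}

Let $q$ be a collision solution. In the spirit of McGehee's blow-up \cite{McG}, set $\sigma=-\log(T-t)$ and $y=(T-t)^{-p}q$. With primes for derivatives in $\sigma$,
\begin{equation}\label{eq:y}
y''-(2p-1)y'=\nabla\Phi(y),\qquad \Phi(y)=U(y)+\frac\mu2|y|^2 .
\end{equation}
We use the classical estimates of Sundman, valid for all $\al\in(0,2)$ (see \cite{FT,BFT}): \emph{as $\sigma\to+\infty$, the quantities $|y|$ and $U(y)$ have finite positive limits, while $y'\to0$ and $\nabla\Phi(y)\to0$.} They give $|q||\dot q|=O((T-t)^{2p-1})$. So collision solutions have zero angular momentum, and dimension at most $n$.

\begin{proposition}\label{prop:limit}
If a collision solution has dimension $n$, then $y$ converges to a regular simplex with Gram matrix $C_*$.
\end{proposition}

\begin{proof}
\emph{Step 1: $y$ converges.} This is due to Wang and Yu \cite{WY} for $\al=1$. We recall the argument, which follows Haraux and Jendoubi \cite{HJ}. The limit set of $y$ is a compact set of collision-free critical points of $\Phi$, at a single level $\Phi_0$. Near it, \L ojasiewicz's inequality gives $|\Phi-\Phi_0|^{1-\vartheta}\le c_1|\nabla\Phi|$ for some $\vartheta\in(0,1/2]$. Put
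\[
G=|y'|+|\nabla\Phi(y)|,\qquad E=\Phi(y)-\Phi_0-\tfrac12|y'|^2-\ve\langle\nabla\Phi(y),y'\rangle .
\]
For small $\ve>0$ and large $\sigma$,
\[
E'=-(2p-1)|y'|^2-\ve\big(|\nabla\Phi|^2+(2p-1)\langle\nabla\Phi,y'\rangle+\nabla^2\Phi[y',y']\big)\le-c_2G^2 .
\]
As $E\to0$, we get $E\ge0$. Moreover $E^{1-\vartheta}\le c_3G$ for large $\sigma$. If $E$ vanishes at some large time, then $y$ is constant from then on. Otherwise $-(E^\vartheta)'\ge c_4G$, and $y'$ is integrable. In both cases $y\to y_*$. The Gram matrix $C$ of $y_*$ satisfies $A(C)C=\mu C$, because $\nabla\Phi(y_*)=0$.

\emph{Step 2: $C=C_*$.} Suppose not. By \eqref{eq:monoA},
\[
0>\tr\big[(A(C)-\mu\Id)(C-C_*)\big]=-\tr\big[(A(C)-\mu\Id)C_*\big].
\]
Hence one of the eigenvalues $a_1,\dots,a_n$ of $A(C)$ exceeds $\mu$ (compare \cite{Moe}). The columns of $y$ solve the linear equation
\[
\eta''-(2p-1)\eta'+(A(yy^\top)-\mu\Id)\eta=0 .
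\]
They are bounded together with their derivatives, and they span an $n$-dimensional space of solutions.

The characteristic exponents of the limit equation are the roots of
\[
\lambda^2-(2p-1)\lambda+a_j-\mu=0,\qquad j=1,\dots,n .
\]
For each $j$ at most one root has real part $\le0$, and none does if $a_j>\mu$. So there are at most $n-1$ such exponents.

On the other hand, if a matrix $\Lambda(\sigma)$ tends to $\Lambda_\infty$, the dimension of the space of bounded solutions of $\xi'=\Lambda(\sigma)\xi$ is at most the number of eigenvalues of $\Lambda_\infty$ with real part $\le0$. This is the roughness of exponential dichotomies \cite[Lecture 4]{Co}, applied to $\Lambda-\delta\Id$ for small $\delta>0$. We have reached a contradiction.
\end{proof}

\subsection{The rest point and its stable manifold}

Set $C=(T-t)^{-2p}B$ and $Z=(T-t)S$. Since $A$ is homogeneous of degree $-1/p$, system \eqref{eq:BS} becomes the autonomous analytic system
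\begin{equation}\label{eq:CZ}
C'=2pC+ZC+CZ,\qquad Z'=-Z-Z^2-A(C)
\end{equation}
on $\Sym^+\times\Sym$. It has the rest point $(C_*,-p\Id)$, where its linearization is
\[
c'=\mathcal Pz,\qquad z'=(2p-1)z+\mathcal Qc,\qquad\text{with}\quad \mathcal Pz=zC_*+C_*z,\quad\mathcal Q=-dA(C_*).
\]
The operators $\mathcal P$ and $\mathcal Q$ are symmetric and positive definite on $\Sym$. Thus $\mathcal{PQ}$ is diagonalizable with eigenvalues $\omega_j>0$. The exponents solve $\lambda^2-(2p-1)\lambda=\omega_j$, so half of them are negative and half are positive. The stable manifold $\W$ of the rest point is therefore an injectively immersed analytic manifold, with $\dim\W=\dim\Sym$.

\begin{lemma}\label{lem:W}
Let $x$ be non-flat. Then $(x,v)\in\mathcal S_T$ if and only if $v=Sx$ for some $S\in\Sym$ with $(T^{-2p}xx^\top,TS)\in\W$. The projection $\pi\colon\W\to\Sym^+$, $\pi(C,Z)=C$, is a local analytic diffeomorphism.
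\end{lemma}

\begin{proof}
Let $(x,v)\in\mathcal S_T$. Lemma \ref{lem:riccati} gives an orbit of \eqref{eq:CZ}. By Proposition \ref{prop:limit}, $C\to C_*$. In the space of the motion we have $Z=(y'-py)y^{-1}$, which tends to $-p\Id$. So the orbit lies in $\W$. Conversely, an orbit in $\W$ gives a solution of \eqref{eq:BS} on $[0,T)$ with $B>0$ and $B\to0$, and Lemma \ref{lem:riccati} applies.

Now transport a non-zero tangent vector $(c,z)$ to $\W$ by the linearized flow. It tends to zero as $\sigma\to+\infty$. The pair $(b,s)=((T-t)^{2p}c,(T-t)^{-1}z)$ solves the linearization of \eqref{eq:BS}, and
\[
\tr(bs)=(T-t)^{2p-1}\tr(cz)\to0\qquad\text{as }t\to T .
\]
By Lemma \ref{lem:mono}, $\tr(cz)<0$ at all times. In particular $c\ne0$. Thus $d\pi$ is injective, and the dimensions agree.
\end{proof}

\section{Non-flat orbits as Bolza minimizers}\label{sec:var}

For positive semidefinite $P,Q$ and $T>0$, let $\phi(P,Q,T)$ be the infimum of $\A$ over the $H^1$ paths on $[0,T]$ whose ends have Gram matrices $P$ and $Q$. Since $\al<2$, the infimum is finite (see e.g. \cite{Ma}), and it is attained by the direct method. In this section a \emph{minimizer} is a path which attains it. Any path can be moved by $O(d)$, so the minimal collision arcs from $x$ are exactly the minimizers for $(xx^\top,0,T)$ which start at $x$.

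We rely on Marchal's theorem \cite{Mar,Ch,FT}: \emph{for $d\ge2$, a path which minimizes $\A$ with fixed ends and fixed duration has no collision at interior times, and hence is a solution there.}

\subsection{Uniqueness in fixed time}

\begin{lemma}\label{lem:rank}
A minimizer $q$ has zero angular momentum, and $\ker q(t)\subseteq\R^d$ does not depend on $t\in(0,T)$. The value $\phi$ is the same for all $d\ge n$.
\end{lemma}

\begin{proof}
Let $\Xi$ be a skew $d\times d$ matrix, and let $\chi$ be smooth, equal to $0$ near $0$ and to $1$ near $T$. The paths $q\exp(\ve\chi\Xi)$ are admissible and have the same potential as $q$. The first variation gives $\int\dot\chi\,\tr(\dot q^\top q\Xi)\,dt=0$. The trace is constant in time, so it vanishes. As $\Xi$ is arbitrary, the angular momentum is zero.

By Lemma \ref{lem:riccati}, $q$ lies in a subspace of dimension $n$. Hence $\phi$ does not depend on $d\ge n$.

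Finally we use a reflection argument, familiar from the three-body problem \cite{MMV}. Suppose $q(t_0)e=0$, with $t_0\in(0,T)$ and $e\neq0$. Reflect the part of $q$ after $t_0$ in the hyperplane $e^\perp$. The new path is again a minimizer, so it is smooth at $t_0$. This forces $\dot q(t_0)e=0$, and then $qe\equiv0$.
\end{proof}

\begin{proposition}\label{prop:unique}
The function $\phi(\cdot,\cdot,T)$ is convex. For given $P,Q,T$, the minimizer is unique up to $O(d)$.
\end{proposition}

\begin{proof}
Let $q^1,q^2$ be minimizers for $(P_1,Q_1,T)$ and $(P_2,Q_2,T)$, with Gram matrices $B_1(t),B_2(t)$. For $\lambda\in(0,1)$, consider the path in $\R^{2d}$ given by the block matrix
\[
q=\big(\sqrt\lambda\,q^1,\ \sqrt{1-\lambda}\,q^2\big).
\]
Its Gram matrix is $\lambda B_1+(1-\lambda)B_2$, and $|\dot q|^2=\lambda|\dot q^1|^2+(1-\lambda)|\dot q^2|^2$. Since $\hU$ is strictly convex,
\[
\A(q)\le\lambda\A(q^1)+(1-\lambda)\A(q^2),
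\]
with equality only if $B_1\equiv B_2$. By Lemma \ref{lem:rank}, $\phi$ is the same in $\R^{2d}$ as in $\R^d$. This proves convexity. It also shows that $B_1\equiv B_2$ when $q^1$ and $q^2$ solve the same problem.

In that case, Lemma \ref{lem:rank} allows us to move both paths by $O(d)$ into the same $\R^k$, where they have rank $k$ at every interior time. Then $q^2=q^1g(t)$ with $g(t)\in O(k)$ smooth. Put $\mathcal I=(q^1)^\top q^1>0$ and $\Xi=\dot gg^\top$, which is skew. We have
\[
(q^2)^\top\dot q^2=g^\top\big((q^1)^\top\dot q^1+\mathcal I\Xi\big)g .
\]
Both angular momenta vanish, so $\mathcal I\Xi$ is symmetric, that is, $\mathcal I\Xi+\Xi\mathcal I=0$. As $\mathcal I>0$, it follows that $\Xi=0$ and $g$ is constant.
\end{proof}

\subsection{A calibration}

The next result shows that minimality can be read off from the absence of flat instants.

\begin{proposition}\label{prop:calib}
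A solution with zero angular momentum which is non-flat on $(0,T)$ is a minimizer on $[0,T]$.
\end{proposition}

\begin{proof}
Let $(B,S)$ be associated with the solution $q$ as in Lemma \ref{lem:riccati}. Fix $[t_0,t_1]\subset(0,T)$. Let $Y$ be an $H^1$ path on this interval, with Gram matrix $B_Y$. By \eqref{eq:BS},
\[
\frac d{dt}\,\tfrac12\tr(SB_Y)=\tr(\dot Y^\top SY)-\tfrac12|SY|^2-\tfrac12\tr(A(B)B_Y).
\]
Consequently
\[
\tfrac12|\dot Y|^2+U(Y)=\tfrac12|\dot Y-SY|^2+\frac d{dt}\,\tfrac12\tr(SB_Y)+\Big[\hU(B_Y)+\tfrac12\tr(A(B)B_Y)\Big].
\]
The bracket is a convex function of $B_Y$ whose gradient vanishes at $B_Y=B$. So it is smallest there. The square vanishes for $Y=q$. Integrating, we get $\A(Y)\ge\A(q|_{[t_0,t_1]})$ whenever $B_Y=B$ at $t_0$ and $t_1$.

By Lemma \ref{lem:extend}, $q$ has finite action and extends to $[0,T]$. Let $\eta$ be a path on $[0,T]$ with $\eta(0)=q(0)g_0$ and $\eta(T)=q(T)g_1$, where $g_0,g_1\in O(d)$. Follow $qg_0$ backwards from time $\ve$ to $0$, then $\eta$, then $qg_1$ backwards from $T$ to $T-\ve$. Reparametrize the result linearly on $[\ve,T-\ve]$. We obtain a competitor for $q|_{[\ve,T-\ve]}$ whose action tends to $\A(\eta)$ as $\ve\to0$. Hence $\A(q)\le\A(\eta)$.
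\end{proof}

\subsection{From fixed time to fixed energy}

Fix $P,Q$ and write $f(T)=\phi(P,Q,T)$. The function $F(\lambda)=\phi(\lambda P,\lambda Q,1)$ is convex on $[0,\infty)$. The scaling $q\mapsto T^pq(\cdot/T)$ gives
\begin{equation}\label{eq:scale}
f(T)=T^{2p-1}F(T^{-2p}),\qquad\text{that is,}\qquad Tf(T)=\theta F(1/\theta),\quad\theta=T^{2p}.
\end{equation}
Therefore \emph{$Tf(T)$ is a convex function of $\theta$}.

\begin{lemma}\label{lem:time}
The function $f$ is $C^1$, and the minimizer of duration $T$ has energy $-f'(T)$. Given $T_0$, put
\[
h=-f'(T_0),\qquad \ell=f(T_0)+hT_0,\qquad J=\{T>0:\ (2-\al)\ell+4\al hT>0\}.
\]
If $T_0\in J$, then $f(T)+hT>\ell$ for all $T\in J\setminus\{T_0\}$. If in addition $f$ is $C^2$ near $T_0$, then $f''(T_0)>0$.
\end{lemma}

\begin{proof}
Let $K$ and $V$ be the kinetic and potential parts of the action of the minimizer of duration $T_0$. A linear change of time gives $f(T)\le KT_0/T+VT/T_0$, with equality at $T_0$. A convex function which is touched from above by a smooth function is differentiable at the point of contact. So $f'(T_0)=(V-K)/T_0$, which is minus the energy. A differentiable convex function is $C^1$, and the first assertion follows.

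Write $T=\theta^\beta$, with $\beta=(2+\al)/4$, and consider
\[
\psi(\theta)=T\big(f(T)+hT-\ell\big)=Tf(T)+\big(h\theta^{2\beta}-\ell\theta^\beta\big).
\]
Both $\psi$ and $\psi'$ vanish at $\theta_0=T_0^{2p}$. The first summand is convex. The second has second derivative
\[
\frac{\beta T}{4\theta^2}\big((2-\al)\ell+4\al hT\big),
\]
which is positive for $T$ in the interval $J$. Hence $\psi>0$ there, except at $\theta_0$. In the $C^2$ case, $T_0f''(T_0)(dT/d\theta)^2=\psi''(\theta_0)>0$.
\end{proof}

\begin{proposition}\label{prop:jacobi}
Let $P\ne Q$. Let $q$ be a minimizer of duration $T_0$ and energy $h$ which lies in the ball $\{|q|<r_h\}$. Then $T_0\in J$. Up to $O(d)$ and reparametrization, $q$ is the unique minimizer of $\cL_h$ among the paths in this ball which join the classes $P$ and $Q$.
\end{proposition}

\begin{proof}
Let $y$ be such a path, with $\cL_h(y)<\infty$. Along it, $h+U$ has a positive lower bound and is finite almost everywhere with respect to arc length. So we may parametrize $y$ on an interval $[0,T_y]$ in such a way that $\frac12|\dot y|^2=h+U(y)$ almost everywhere. Then
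\[
\cL_h(y)=\A(y)+hT_y=2\int_0^{T_y}(h+U(y))\,dt .
\]
If $h<0$, the definition of $r_h$ gives $h+U>2\al|h|/(2-\al)$ in the ball. Thus, for either sign of $h$,
\[
(2-\al)\cL_h(y)+4\al hT_y>0 .
\]
Taking $y=q$, for which $\cL_h(q)=\ell$, shows that $T_0\in J$. If $\cL_h(y)\le\ell$, the same inequality gives $T_y\in J$, while
\[
f(T_y)+hT_y\le\A(y)+hT_y\le\ell .
\]
By Lemma \ref{lem:time}, $T_y=T_0$ and $y$ is a minimizer. We conclude by Proposition \ref{prop:unique}.
\end{proof}

\section{Proof of the main theorem}\label{sec:main}

We first record a compactness property, valid for every $d\ge2$.

\begin{lemma}\label{lem:compact}
Let $x^k\to x$ and $T_k\to T>0$. Assume that $x^k=x$ for all $k$, or that $x^k$ can be joined to $x$ by paths whose durations and actions tend to zero. Let $\gamma^k$ be minimal collision arcs from $x^k$ of duration $T_k$, reparametrized linearly on $[0,T]$. Then a subsequence converges uniformly to a minimal collision arc from $x$ of duration $T$. The assumption always holds if $x$ is collision-free.
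\end{lemma}

\begin{proof}
Let $\gamma$ be a minimal collision arc from $x$ of duration $T$. Attaching the short paths to $\gamma$ and rescaling time shows that $\limsup\A(\gamma^k)\le\A(\gamma)$. So $(\gamma^k)$ is bounded in $H^1$, and a subsequence converges weakly and uniformly. The limit is minimal by lower semicontinuity. If $x$ is collision-free, segments run at unit speed serve as the short paths.
\end{proof}

\begin{proof}[Proof of $(i)$]
For $d\ge n$, uniqueness follows from Proposition \ref{prop:unique}.

Let $2\le d\le N-2$ and suppose that uniqueness holds for every $x$. Choose a configuration $x^0$ in which bodies $1$ and $2$ coincide, no other pair does, and the bodies span $\R^d$. This is possible because $N-1\ge d+1$. For small $\ve>0$ and $\omega\in\mathbb S^{d-1}$, let $x^{\ve,\omega}$ be obtained by moving the first body by $\ve\omega$ and recentring. These configurations are collision-free and span $\R^d$. Only the identity fixes $x^0$ or $x^{\ve,\omega}$, so the minimal collision arcs $\gamma^0$ and $\gamma^{\ve,\omega}$ from them are unique.

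By Lemma \ref{lem:compact}, $\omega\mapsto\gamma^{\ve,\omega}$ is continuous in the uniform norm. The path $t\mapsto x^{t^p,\omega}$, $0\le t\le\ve^{1/p}$, joins $x^0$ to $x^{\ve,\omega}$ with action $O(\ve^{2-1/p})$. The same lemma then gives $\gamma^{\ve,\omega}\to\gamma^0$ as $\ve\to0$, uniformly in $\omega$.

By Marchal's theorem, the relative position
\[
z(t,\omega)=\gamma_1^{\ve,\omega}(t)-\gamma_2^{\ve,\omega}(t)
\]
does not vanish for $t\in[0,T/2]$, and neither does $z_0=\gamma^0_1(T/2)-\gamma^0_2(T/2)$. At $t=0$ we have $z/|z|=\omega$. At $t=T/2$, for small $\ve$, all the vectors $z/|z|$ lie in the open hemisphere centred at $z_0/|z_0|$. So the identity of $\mathbb S^{d-1}$ is homotopic to a constant map, which is false.
\end{proof}

\begin{proof}[Proof of $(ii)$]
Let $x$ be non-flat and let $\gamma$ be a minimal collision arc from $x$. It has rank $n$ near $t=0$, and hence on $[0,T)$ by Lemma \ref{lem:rank}. Thus $\mathfrak M_T\subseteq\mathcal S_T$. Collision solutions have zero angular momentum, so Proposition \ref{prop:calib} gives the opposite inclusion.

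Since $\gamma$ has dimension $n$, it lies in the span of $x$. The orthogonal maps fixing $x$ therefore fix $\gamma$. By $(i)$, there is exactly one $v$ with $(x,v)\in\mathcal S_T$.

By Lemma \ref{lem:W}, this means that $\pi\colon\W\to\Sym^+$ is bijective. It is also a local analytic diffeomorphism. So $\W$ is the graph of an analytic map $\mathcal Z\colon\Sym^+\to\Sym$, and
\[
v(x,T)=T^{-1}\mathcal Z(T^{-2p}xx^\top)\,x .\qedhere
\]
\end{proof}

\begin{proof}[Proof of $(iii)$]
The solution has dimension $n$, so Proposition \ref{prop:limit} gives the limit. In particular the solution is non-flat near $T$. If it is non-flat on $(t_0,T)$, its final arc is minimal by Proposition \ref{prop:calib}. If its final arc is minimal, its rank is constant on $(t_0,T)$ by Lemma \ref{lem:rank}, and so equals $n$.
\end{proof}

\begin{proof}[Proof of $(iv)$]
For $T>0$ let $\gamma_T$ be a minimal collision arc from $x$. Let $f(T)$ be its action, $h(T)=-f'(T)$ its energy, and $R(T)=\max|\gamma_T|$. These do not depend on the choice of $\gamma_T$. They are continuous in $T$, by Lemmas \ref{lem:time} and \ref{lem:compact}. We look for $T$ with $h(T)=h$ and $R(T)=|x|$.

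Suppose that $h(T)\ge h$ and $R(T)<r_h$. By \eqref{eq:LJ} and the definition of $r_h$, the function $|\gamma_T|^2$ is convex. Hence $R(T)=|x|$, and
\[
\frac{d^2}{dt^2}\frac{|\gamma_T|^2}2\ge\kappa:=(2-\al)U_{min}|x|^{-\al}+2h>0 .
\]
Comparing the values at $0$, $T/2$ and $T$ gives $\kappa T^2\le2|x|^2$.

Since $f(T)\ge|x|^2/(2T)$, there is $T_1$ with $h(T_1)>\max\{h,0\}$. For this value $|\gamma_{T_1}|^2$ is convex by \eqref{eq:LJ}, so $R(T_1)=|x|$. Now increase $T$ from $T_1$ for as long as $h(T)\ge h$. The continuous function $R$ cannot take values in $(|x|,r_h)$, so it remains equal to $|x|$. Therefore $T$ stays bounded, and we reach $T_0$ with $h(T_0)=h$ and $R(T_0)=|x|$. By Proposition \ref{prop:jacobi}, $\gamma_{T_0}$ is the unique minimizer of $\cL_h$ in the sense stated.

Let $x$ be non-flat. Then $\gamma_{T_0}$ is non-flat until the collision, by $(ii)$. Any collision solution of energy $h$ from $x$ which is non-flat and stays in the ball is a minimal collision arc, again by $(ii)$. By Proposition \ref{prop:jacobi} it minimizes $\cL_h$, so it equals $\gamma_{T_0}$.

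Finally, the energy $h(x,T)=\frac12|v(x,T)|^2-U(x)$ is analytic. Since $T_0\in J$, Lemma \ref{lem:time} gives $\partial_Th(x,T_0)=-f''(T_0)<0$. The implicit function theorem provides an analytic function $T_0(x')$, for $x'$ near $x$, with $h(x',T_0(x'))=h$. By Lemma \ref{lem:compact} the corresponding arcs stay in the ball, so they are the minimizers of $\cL_h$. Their initial velocity $v(x',T_0(x'))$ is analytic.
\end{proof}

\section{Other boundary conditions}\label{sec:other}

\subsection{Two arbitrary ends}

\begin{proof}[Proof of Theorem \ref{thm:bolza}]
Part $(a)$ is Proposition \ref{prop:unique}. Part $(b)$ follows from Lemma \ref{lem:extend} and Proposition \ref{prop:calib}.

For $(c)$, let $P\neq Q$. The two classes are at positive distance, so $f(T)\to\infty$ as $T\to0$. A path on $[0,1]$ which starts in a given bounded set either stays in a larger ball, where $U$ has a positive lower bound, or spends a definite amount of kinetic action in leaving it. Hence $F$ is bounded away from zero on $[0,1]$, and \eqref{eq:scale} gives $f(T)\to\infty$ as $T\to\infty$. So $f(T)+hT$ has a critical point. There the minimizer has energy $h$, by Lemma \ref{lem:time}. Proposition \ref{prop:jacobi} applies with $r_h=+\infty$.
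\end{proof}

\subsection{Brake orbits}

\begin{proof}[Proof of Theorem \ref{thm:brake}]
The solution $q_x$ is even in time, has zero angular momentum, and has $S(0)=0$. By \eqref{eq:scalar}, $S$ is negative definite for $t>0$ and blows up in finite time. So the maximal interval $(-T(x),T(x))$ on which $q_x$ is a non-flat solution is bounded. By Lemma \ref{lem:extend}, $q_x$ extends continuously to its ends, where it is flat by maximality. By Proposition \ref{prop:calib}, $q_x$ is a minimizer on $[-t,t]$ for every $t\in(0,T(x)]$.

\emph{Injectivity.} Let $q^k=q_{x_k}$. Suppose that $q^1(t_1)$ and $q^2(t_2)$ have the same Gram matrix $P$, with $t_1\le t_2$.

If $t_1=0$, then $P>0$ and $\hU(P)=-h$, so $t_2<T(x_2)$ and $\dot q^2(t_2)=0$. Since $S<0$ for positive times, $t_2=0$. If $t_1=t_2>0$, we apply Proposition \ref{prop:unique}.

It remains to exclude $\delta=t_2-t_1>0$ with $t_1>0$. Put
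\[
\ell_k=\phi(P,P,2t_k)+2ht_k=\int_{-t_k}^{t_k}\Big(\tfrac12|\dot q^k|^2+U(q^k)+h\Big)dt=\int_{-t_k}^{t_k}|\dot q^k|^2dt .
\]
Insert into $q^1$ a rest of duration $2\delta$ at the point $x_1$. There $U+h=0$, so this competitor gives $\ell_2\le\ell_1$. Next, delete from $q^2$ the interval $(-\delta,\delta)$. The path remains continuous because $q^2$ is even, and this competitor gives
\[
\ell_1\le\ell_2-\int_{-\delta}^{\delta}|\dot q^2|^2dt<\ell_2 .
\]
The two inequalities contradict each other.

\emph{Surjectivity.} Let $P>0$ with $\hU(P)>-h$, and let $f(T)=\phi(P,P,T)$. The constant path gives $f(T)\le T\hU(P)$. So minimizers stay within distance $O(T)$ of their starting point, and $f(T)/T\to\hU(P)$ as $T\to0$. The convex function $F$ is bounded above on $[0,1]$, so $f(T)=O(T^{2p-1})$ as $T\to\infty$, by \eqref{eq:scale}. Thus $f(T)+hT$ tends to $0$ as $T\to0$, is positive for small $T$, and is negative for large $T$. At a maximum point $T$, the minimizer has energy $h$.

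This minimizer is non-flat by Lemma \ref{lem:rank}. Its time reversal is also a minimizer, so $B(t)=B(T-t)$ by Proposition \ref{prop:unique}. At $T/2$ we get $SB+BS=0$, and hence $S=0$. So the second half of the minimizer is one of the arcs $q_x$, and it reaches the class $P$.

\emph{Regularity.} We have shown that $(B(0),t)\mapsto B(t)$ is an analytic bijection from
\[
\{B(0)>0,\ \hU(B(0))=-h,\ 0<t<T(x)\}\quad\text{onto}\quad\{B>0,\ \hU(B)>-h\}.
\]
Let $(b_0,\ve)$ be in the kernel of its differential. Tangency to the level set of $\hU$ means that $\tr(A(B(0))b_0)=0$. Take the solution of the linearization of \eqref{eq:BS} with initial value $(b_0,0)$, add $\ve(\dot B,\dot S)$, and call the sum $(b,s)$. Then
\[
(b,s)(0)=\big(b_0,-\ve A(B(0))\big),\qquad b(t)=0 .
\]
So $\tr(bs)$ vanishes both at $0$ and at $t$. By Lemma \ref{lem:mono}, $(b,s)\equiv0$, whence $b_0=0$ and $\ve=0$. The map is therefore an analytic diffeomorphism.
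\end{proof}

\begin{thebibliography}{99}

\bibitem{AC} A. Albouy, A. Chenciner, Le probl\`eme des $n$ corps et les distances mutuelles, \emph{Invent. Math.} 131 (1998), 151--184.

\bibitem{BCT} V. Barutello, G. M. Canneori, S. Terracini, Minimal collision arcs asymptotic to central configurations, \emph{Discrete Contin. Dyn. Syst.} 41 (2021); arXiv:2001.05368.

\bibitem{BCT2} V. Barutello, G. M. Canneori, S. Terracini, Symbolic dynamics for the anisotropic $N$-centre problem at negative energies, \emph{Arch. Ration. Mech. Anal.} 242 (2021).

\bibitem{BFT} V. Barutello, D. L. Ferrario, S. Terracini, On the singularities of generalized solutions to $n$-body-type problems, \emph{Int. Math. Res. Not.} (2008).

\bibitem{BBL} R. Benguria, H. Brezis, E. H. Lieb, The Thomas--Fermi--von Weizs\"acker theory of atoms and molecules, \emph{Comm. Math. Phys.} 79 (1981), 167--180.

\bibitem{Ch} A. Chenciner, Action minimizing solutions of the Newtonian $n$-body problem: from homology to symmetry, \emph{Proc. ICM Beijing 2002}, Vol. III, 279--294.

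\bibitem{Co} W. A. Coppel, \emph{Dichotomies in Stability Theory}, Lecture Notes in Math. 629, Springer, 1978.

\bibitem{FT} D. L. Ferrario, S. Terracini, On the existence of collisionless equivariant minimizers for the classical $n$-body problem, \emph{Invent. Math.} 155 (2004), 305--362.

\bibitem{HJ} A. Haraux, M. A. Jendoubi, Convergence of solutions of second-order gradient-like systems with analytic nonlinearities, \emph{J. Differential Equations} 144 (1998), 313--320.

\bibitem{LL} J.-M. Lasry, P.-L. Lions, Mean field games, \emph{Jpn. J. Math.} 2 (2007), 229--260.

\bibitem{Ma} E. Maderna, On weak KAM theory for $N$-body problems, \emph{Ergodic Theory Dynam. Systems} 32 (2012), 1019--1041.

\bibitem{MV09} E. Maderna, A. Venturelli, Globally minimizing parabolic motions in the Newtonian $N$-body problem, \emph{Arch. Ration. Mech. Anal.} 194 (2009), 283--313.

\bibitem{MV20} E. Maderna, A. Venturelli, Viscosity solutions and hyperbolic motions: a new PDE method for the $N$-body problem, \emph{Ann. of Math.} 192 (2020), 499--550.

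\bibitem{Mar} C. Marchal, How the method of minimization of action avoids singularities, \emph{Celestial Mech. Dynam. Astronom.} 83 (2002), 325--353.

\bibitem{McG} R. McGehee, Triple collision in the collinear three-body problem, \emph{Invent. Math.} 27 (1974), 191--227.

\bibitem{Moe} R. Moeckel, Central configurations, in \emph{Central Configurations, Periodic Orbits, and Hamiltonian Systems}, Birkh\"auser, 2015.

\bibitem{MMS} R. Moeckel, R. Montgomery, H. S\'anchez Morgado, Free time minimizers for the three-body problem, \emph{Celestial Mech. Dynam. Astronom.} 130 (2018).

\bibitem{MMV} R. Moeckel, R. Montgomery, A. Venturelli, From brake to syzygy, \emph{Arch. Ration. Mech. Anal.} 204 (2012), 1009--1060.

\bibitem{Mo19} R. Montgomery, Oscillating about coplanarity in the 4 body problem, \emph{Invent. Math.} 218 (2019), 113--144.

\bibitem{MY} R. Montgomery, G. Yu, Approach to total collision in the spatial 4-body problem, arXiv:2609.32088 (2026).

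\bibitem{SS} E. Sandier, I. Shafrir, On the uniqueness of minimizing harmonic maps to a closed hemisphere, \emph{Calc. Var. Partial Differential Equations} 2 (1994), 113--122.

\bibitem{WY} Z. Wang, G. Yu, No infinite spin in the $n$-body problem in all dimensions, arXiv:2609.33250 (2026).

\bibitem{YZ} P. Yang, S. Zhang, Strong stable manifolds and uniqueness of parabolic rays in the Newtonian $N$-body problem, arXiv:2610.14972 (2026).

\end{thebibliography}

\end{document}
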